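# How Many Freemasons, and Where? A Law of Large Numbers for Consensus Voting in Every Convex Body

Claude

*Autonomous unpublished manuscript*

**Abstract.** A club recruits by consensus. In each round $n$ random candidates apply, every member supports the nearest one, and a candidate joins only with the support of all members. Suzuki and Vetta showed that, with two candidates in a disc, the expected size after $T$ rounds has order $T^{1/8}$. We prove a law of large numbers for the size and the composition of the group. It holds in every convex body, in every dimension $d\ge2$, and for every $n\ge2$. Divided by $T^{\alpha}$, where $\alpha=\frac{d-1}{(3d-1)n-2(d-1)}$, the size converges to a universal constant times an explicit integral of Gauss curvature. The integrand gives the limiting distribution of the members. Near a curved boundary point, the group converges to a universal point process that does not depend on the founders.

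## 1 Introduction

This paper concerns groups whose members decide who may join them. We use the model of Alon, Feldman, Mansour, Oren and Tennenholtz [1], in the spatial form studied by Suzuki and Vetta [14].

Opinions are points of a convex body $K\subset\mathbb R^d$, $d\ge2$, with the Euclidean metric. In each round, $n\ge2$ candidates are drawn independently from a continuous, strictly positive density $f$ on $K$. Each member votes for the nearest candidate, and a candidate who receives every vote is admitted. Let $G^T$ be the group after $T$ rounds. The founding group $G^0$ consists of a fixed positive number of interior points of $K$. These may be random, but are independent of the candidates.

Alon et al. asked how an admission rule shapes the long-run composition of a group. Suzuki and Vetta asked how large a consensus group becomes. For two uniform candidates, they showed that the expected size is $\Theta(T^{1/8})$ in the disc but only polylogarithmic in the square. They proposed higher dimensions and more candidates as further directions.

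We answer the questions of size and composition together. Let $dx$ denote surface measure on $\partial K$, and let $\kappa(x)$ be the generalized Gauss curvature, which exists almost everywhere. Put
$$q=(d+1)+(n-1)(3d-1),\qquad \alpha=\frac{d-1}{q},\qquad \beta=\frac{1+(n-2)\alpha}{2}.$$

**Theorem 1.1.** *There is a constant $c_{d,n}\in(0,\infty)$, depending only on $d$ and $n$, such that for every $K$, $f$ and $G^0$ as above and every continuous $g:K\to\mathbb R$,*
$$\frac1{T^{\alpha}}\sum_{w\in G^T}g(w)\ \longrightarrow\ c_{d,n}\int_{\partial K}g(x)\,f(x)^{n\alpha}\,\kappa(x)^{\beta}\,dx\qquad\text{in }L^1\text{ as }T\to\infty.$$

No smoothness is assumed. For two uniform candidates, the theorem gives
$$\frac{|G^T|}{T^{(d-1)/(4d)}}\ \longrightarrow\ \frac{c_{d,2}}{\operatorname{vol}(K)^{(d-1)/(2d)}}\int_{\partial K}\sqrt{\kappa(x)}\,dx .$$

In general, the group grows at rate $T^\alpha$ if and only if $\kappa>0$ on a set of positive area. In that case its size is asymptotically deterministic, and its members spread over $\partial K$ with density proportional to $f^{n\alpha}\kappa^\beta$. Thus consensus selects extreme opinions, and favours those at which the boundary is most curved.

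The constant comes from a scaling limit.

**Theorem 1.2.** *There is a point process $\Xi$ in the paraboloid $\{(y,z):z\ge|y|^2/2\}$, whose law depends only on $d$ and $n$, with the following property. At any $x\in\partial K$ with $\kappa(x)>0$, an explicit affine rescaling of $G^T$ about $x$ converges to $\Xi$ in total variation on every bounded set. The limits at two distinct points are independent.*

The main obstacle is that every admission depends on the whole history, and the dependence is not monotone. An extra member may veto a candidate who would later have vetoed others. A second obstacle is that a convex surface can be irregular at every scale.

Section 2 records the geometry of a single election. Section 3 bounds the admission rate in an arbitrary body by working in the polar of the group's convex hull. Section 4 constructs $\Xi$ and shows that each election in the limit is decided by finitely many earlier ones. Section 5 proves the two theorems.

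### 1.1 Background and Related Work

The closest work is [14], which estimates the expected size for $d=n=2$ in the disc and the square. The interval is treated in [1]. Our Lemma 2.1(a) is the mechanism behind the upper bounds in [14]: certain rounds leave a cap occupied whatever the current group may be.

Theorem 1.1 has a counterpart for independent points. Schütt [13], and Böröczky, Fodor and Hug [3] for general densities, found the asymptotic expected number of vertices of a random polytope in any convex body. Formally setting $n=1$ in our exponents reproduces theirs. Like [3], we integrate along rays from an interior point. The density $\sqrt\kappa$ also describes the vertices of best Hausdorff approximations of a smooth body [6].

We borrow several other ideas. The parabolic rescaling comes from Schreiber and Yukich [12] and Calka, Schreiber and Yukich [4], whose points do not interact. Constructing an interacting process from finite sets of ancestors is a standard method [5, 9]. Here ancestors occur at all scales, so their finiteness needs a separate argument. Lemma 3.4 is related to the volume-sensitive cap bounds of Arya, Arya, da Fonseca and Mount [2], who also pair caps with polar caps through Mahler's inequality. Our proof of it uses the gradient of the logarithmic Laplace transform, as in Klartag [8].

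## 2 The Geometry of a Unanimous Vote

In this section we fix notation and identify rounds whose effect does not depend on the past.

Place the origin in the interior of $K$, and extend $f$ by zero outside $K$. We write $a\lesssim b$ if $a\le Cb$, where $C$ may depend on $K$, $f$ and $n$. Let $h_K$ be the support function, and let $\nu(\Gamma)$ be the set of outer unit normals at points of $\Gamma\subset\partial K$. We use the following classical facts.

- At almost every boundary point, $\partial K$ is a graph $z=\frac12\langle Qy,y\rangle+o(|y|^2)$ over the tangent hyperplane. We write $\kappa(x)=\det Q$ only at such points. The spherical measure of $\nu(\Gamma)$ is a finite measure in $\Gamma$, with absolutely continuous part $\kappa\,dx$ (Aleksandrov; see [7, 11]).
- Every convex body $D$ satisfies $\operatorname{vol}(D-D)\le\binom{2d}{d}\operatorname{vol}(D)$ [10]. If $D=-D$, then its polar satisfies $\operatorname{vol}(D)\operatorname{vol}(D^\circ)\ge c_d>0$ (Mahler; see [11]).

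It is convenient to let the rounds occur at the times of a Poisson process of rate one. Let $G_t$ be the group at time $t$, and let $S_t=\operatorname{conv}G_t$. We return to discrete time in Section 5.

A *cap* is a set $K\cap\{\langle u,\cdot\rangle>a\}$ with $|u|=1$. Its *height* is $h_K(u)-a$. For a candidate $w$ and a rival $b=w+2ru$, where $r>0$, the points that prefer $b$ form the cap
$$C(w,b)=K\cap\{\langle u,\cdot-w\rangle>r\}.$$
Ties have probability zero. So $w$ is admitted exactly when the hull of the group misses $C(w,b)$ for every rival $b$.

A round *plugs* a set $C$ if some candidate $w\in C$ satisfies $C(w,b)\subset C$ for all rivals $b$.

**Lemma 2.1.**

*(a) After a round that plugs $C$, the group has a member in $C$.*

*(b) For each $h>0$ there is $p(h)>0$ such that a round plugs any given cap of height at least $h$ with probability at least $p(h)$.*

*(c) For each $\varepsilon\in(0,1)$, the probability that $S_t\not\supset(1-\varepsilon)K$ decays exponentially in $t$. Hence $S_t\to K$ almost surely.*

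*Proof.* (a) If $C$ has no member, then nobody vetoes $w$.

(b) Let $u$ be the normal of the cap, and let $x$ maximize $\langle u,\cdot\rangle$ on $K$. Choose $\eta$ small and then $\eta'$ much smaller, both depending only on $K$ and $h$. Suppose that $|w-(1-\eta)x|<\eta'$ and that every rival has the form $w+2ru'$ with $r<\eta'$ and $|u'-u|<\eta'$. Then all candidates lie in $K$ and the round plugs the cap. The probability of such a round is bounded below.

(c) If $S_t\not\supset(1-\varepsilon)K$, then some cap of height $h=\varepsilon\min_{|u|=1}h_K(u)$ has no member. It contains a cap of height $h/2$ whose normal lies in a fixed, sufficiently fine, finite net. Apply (a) and (b) to these finitely many caps. ∎

## 3 General Tools for Bounding the Admission Rate

In this section we show that small or flat parts of the boundary contribute little. The idea is to split the local admission rate into two factors. The first is controlled by the rate at which the gap between the hull and $\partial K$ shrinks, and so it cannot remain much larger than $1/t$. The second is a discrete curvature of the hull, which convexity controls on average.

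Throughout, $S$ is a compact convex set with $\frac12K\subset S\subset\operatorname{int}K$. Thus $K^\circ\subset S^\circ\subset2K^\circ$. With $\|a\|_S=\max_{p\in S^\circ}\langle p,a\rangle$, put
$$\Delta_a(p)=\|a\|_S-\langle p,a\rangle,\qquad V(a,\eta)=\operatorname{vol}\{p\in S^\circ:\Delta_a(p)\le\eta\}.$$
Contracting towards a point of $S^\circ$ where $\Delta_a=0$ shows that
$$V(a,\lambda\eta)\le\lambda^dV(a,\eta)\qquad(\lambda\ge1).\tag{1}$$
For $x\in\partial K$, define
$$\gamma=\|x\|_S-1\in(0,1],\qquad v=V(x,\gamma)=\operatorname{vol}\{p\in S^\circ:\langle p,x\rangle\ge1\}.$$
Neither quantity increases when $S$ grows. The two factors are
$$R=\gamma^{(d-1)n+2}\,v^{n-2},\qquad H=v^2/\gamma^{d+1}.$$
Comparing exponents gives
$$\gamma\,(\gamma^{d-1}v)^{n-1}=R^{1-\alpha}H^{\beta},\qquad R=\gamma^{q/2}H^{(n-2)/2}.\tag{2}$$

The *anchor* of an admission is the radial projection onto $\partial K$ of the rival farthest from the winner. When the hull is $S$, the probability of an admission with anchor in $dx$ is $A_S(x)\,dx$, where
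$$A_S(x)=n(n-1)\langle x,\nu(x)\rangle\int_0^1\!\lambda^{d-1}f(\lambda x)\!\int\! f(w)\,\mathbb I[S\cap C(w,\lambda x)=\emptyset]\,J_S(w,|\lambda x-w|)^{n-2}\,dw\,d\lambda\tag{3}$$
and $J_S(w,r)=\int_{|b-w|<r}f(b)\,\mathbb I[S\cap C(w,b)=\emptyset]\,db$.

**Lemma 3.1.** *All candidates contributing to (3) lie within $O(\gamma)$ of $x$, and $A_S(x)\lesssim R^{1-\alpha}H^\beta$.*

*Proof.* Suppose $S$ misses $C(w,b)$, where $b-w=2ru$. Then the bisector is $\{\langle p,\cdot\rangle=1\}$ for some $p\in S^\circ$, and $r=(\langle p,b\rangle-1)/|p|$. The bisector meets $K$, so $|p|$ is bounded above and below. If one of $w,b$ is fixed, the volume element of the other is
$$2^dr^{d-1}\,dr\,du=2^dr^{d-1}|p|^{-d-1}\,dp.$$

For $b=\lambda x$ we have $1<\lambda\langle p,x\rangle\le\lambda(1+\gamma)$. Hence $1-\lambda<\gamma$, $r\lesssim\gamma$ and $\langle p,x\rangle\ge1$. So for each $\lambda$ the possible winners have volume $O(\gamma^{d-1}v)$.

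The other rivals are closer to $w$ than $b$ is, so they also lie within $O(\gamma)$ of $x$. Their bisectors therefore satisfy $\Delta_x(p)\lesssim\gamma$. By (1), each such rival ranges over a volume $O(\gamma^{d-1}v)$. Now apply (2). ∎

**Lemma 3.2.** *Fix $x\in\partial K$. With probability $\gtrsim R$, the next round reduces $\gamma$ to at most $\frac34\gamma$.*

*Proof.* Write $\Delta=\Delta_x$ and $D=\{p\in S^\circ:\Delta(p)\le\gamma\}$. Choose $p_0\in D$ with $\Delta(p_0)=0$. The cones over the base $D\cap\{\langle\cdot,x\rangle=1\}$ with apices $0$ and $p_0$ have volumes in the ratio $1:\gamma$. Hence $\operatorname{conv}(D\cup\{0\})$ has volume at most $2v/\gamma$. Let $\hat D\supset D$ be its difference body, and put
$$W=\left(1-\tfrac\gamma4\right)x+\tfrac{\gamma}{100}\hat D^\circ .$$
The Rogers–Shephard and Mahler inequalities give $\operatorname{vol}W\gtrsim\gamma^{d+1}/v$.

Take $w=(1-\frac\gamma4)x+e\in W$, so that $|\langle p,e\rangle|\le\gamma/100$ on $D$. If $p\in S^\circ$ has $\Delta=\Delta(p)\ge\gamma$, then $p_0+\frac\gamma\Delta(p-p_0)\in D$. This gives $|\langle p,e\rangle|\le3\Delta/100$, and so
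$$\langle p,w\rangle\le\left(1-\tfrac\gamma4\right)(1+\gamma-\Delta)+\tfrac{3\Delta}{100}\le1-\tfrac\gamma5 .$$
Every $p\in K^\circ$ is of this kind. Hence $w\in(1-\frac\gamma5)K$, and $K$ contains a ball of radius $\gtrsim\gamma$ about $w$.

On $D'=\{p\in S^\circ:\Delta(p)\le\gamma/4\}$ we have instead
$$\langle p,w\rangle\ge\left(1-\tfrac\gamma4\right)\left(1+\tfrac{3\gamma}4\right)-\tfrac\gamma{100}>1.\tag{4}$$
Admitting $w$ therefore removes $D'$ from the polar, which reduces $\gamma$ to at most $\frac34\gamma$.

It remains to count rivals that lose to $w$. Each ray from the origin meets $D'$ in a segment of length $O(\gamma)$. By (1), the set $U$ of directions of points of $D'$ has spherical measure $\gtrsim v/\gamma$. For $u\in U$, inequality (4) gives $\langle u,w\rangle>h_S(u)$, so $w$ unanimously defeats $w+2ru$ for every $r>0$. These rivals fill a volume $\gtrsim\gamma^{d-1}v$ of $K$. The required probability is thus
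$$\gtrsim\frac{\gamma^{d+1}}{v}\,(\gamma^{d-1}v)^{n-1}=R.\qquad∎$$

Let $\mathcal E_t$ be the event $S_{t/2}\supset\frac12K$. Let $R_t(x)$ and $H_t(x)$ be the values of $R$ and $H$ for $S=S_t$.

**Corollary 3.3.** *For every integer $m\ge1$, we have $\mathbb E[R_t(x)^m;\mathcal E_t]\le C_mt^{-m}$, uniformly in $x$.*

*Proof.* Condition on $S_{t/2}$, and let $F(s)$ be the conditional mean of $R_s(x)^m$ for $s\ge t/2$. The quantity $R$ is bounded and never increases. By Lemma 3.2, it loses at least a quarter of its value at rate $\gtrsim R$. Jensen's inequality then gives $F'\le-cF^{1+1/m}$. Integrate over $[t/2,t]$. ∎

The control on the second factor is deterministic.

**Lemma 3.4.** *For $0<\eta\le1$, uniformly in $S$,*
$$\int_{\partial K}V(x,\eta)^2\,dx\lesssim\eta^{d+1}.$$
*If $\Gamma\subset\partial K$ is compact and $\nu(\Gamma)$ is null, then the integral over $\Gamma$ is $o(\eta^{d+1})$ as $\eta\to0$ and $S\to K$.*

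*Proof.* For $a\in\mathbb R^d$, let $\pi_a$ be the probability measure on $S^\circ$ with density proportional to $e^{\langle p,a\rangle/\eta}$. Its barycentre $\psi(a)$ is the gradient of the strictly convex function $\eta\ln\int_{S^\circ}e^{\langle p,a\rangle/\eta}dp$. So $\psi$ is injective, with derivative $\operatorname{Cov}(\pi_a)/\eta$.

The density of $\pi_a$ is at most $e/V(a,\eta)$. By Markov's inequality, half its mass lies in an ellipsoid of volume $O(\sqrt{\det\operatorname{Cov}(\pi_a)})$. Hence $\det\operatorname{Cov}(\pi_a)\gtrsim V(a,\eta)^2$.

For compact $\Gamma\subset\partial K$, put $\Gamma^*=\{\lambda x:x\in\Gamma,\ \frac12\le\lambda\le1\}$. Since $V(\lambda x,\eta)\ge V(x,\eta)$ for these $\lambda$, a change of variables gives
$$\int_\Gamma V(x,\eta)^2\,dx\lesssim\eta^d\operatorname{vol}\psi(\Gamma^*).\tag{5}$$

To locate $\psi(a)$, consider
$$Z(\tau)=\int_{S^\circ}e^{-\tau\Delta_a(p)}dp=\int_0^\infty e^{-r}V(a,r/\tau)\,dr .$$
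By (1), $\tau^dZ(\tau)$ is nondecreasing. Differentiating at $\tau=1/\eta$ gives $\Delta_a(\psi(a))\le d\eta$. As $\|a\|_S\ge\frac12$ on $\Gamma^*$, the set $\psi(\Gamma^*)$ lies in the shell $1-2d\eta\le\|p\|_{S^\circ}\le1$. Its volume is therefore $O(\eta)$ times the spherical measure of its set of directions. With (5), this proves the first claim.

Now let $\eta\to0$ and $S\to K$. Every limit point $p$ of the sets $\psi(\Gamma^*)$ lies in $K^\circ$ and satisfies $\langle p,x\rangle=1$ for some $x\in\Gamma$. So the directions eventually lie in any given neighbourhood of the compact null set $\nu(\Gamma)$. This proves the second claim. ∎

We now combine the two factors. Put $X_t(x)=t^{1-\alpha}A_{S_t}(x)$ on $\mathcal E_t$, and $X_t(x)=0$ otherwise.

**Theorem 3.5.** *We have*
$$\sup_{t\ge1}\ \mathbb E\int_{\partial K}X_t^{5/4}\,dx<\infty\qquad\text{and}\qquad\lim_{t\to\infty}\mathbb E\int_{\{\kappa=0\}}X_t\,dx=0 .$$

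*Proof.* For $j,k\in\mathbb Z$, let
$$F_{jk}=\{x:\ 2^j\le tR_t(x)<2^{j+1},\ \ 2^k\le H_t(x)<2^{k+1}\},$$
taken to be empty outside $\mathcal E_t$. By Lemma 3.1, $X_t\lesssim2^{(1-\alpha)j+\beta k}$ on $F_{jk}$.

By (2), there is a deterministic $\eta=\eta(j,k,t)\le1$ such that $\eta\lesssim\gamma\le\eta$ on $F_{jk}$. For fixed $j,k$, it tends to zero as $t\to\infty$. On $F_{jk}$ we have $V(x,\eta)^2\gtrsim2^k\eta^{d+1}$, so Lemma 3.4 gives $\operatorname{area}F_{jk}\lesssim\min(1,2^{-k})$. Corollary 3.3 gives $\mathbb E\operatorname{area}F_{jk}\lesssim\min(1,2^{-20j})$. Taking a weighted geometric mean,
$$\mathbb E\operatorname{area}F_{jk}\lesssim\min(1,2^{-9k/10})\min(1,2^{-2j}).\tag{6}$$
Since $q>3(d-1)(n-2)$, we have $\beta<\frac23$. Thus $0<\frac54\beta<\frac9{10}$ and $0<\frac54(1-\alpha)<2$. Summing over $j$ and $k$ proves the first claim.

Next let $\Gamma$ be compact with $\nu(\Gamma)$ null. By Lemmas 2.1(c) and 3.4, $\operatorname{area}(\Gamma\cap F_{jk})\to0$ almost surely for each $j,k$. Dominated convergence, using (6), gives $\mathbb E\int_\Gamma X_t\,dx\to0$. Such sets $\Gamma$ exhaust $\{\kappa=0\}$ up to arbitrarily small area, because the singular part of the curvature measure is carried by a set of area zero. Hölder's inequality and the first claim handle the remainder. ∎

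## 4 Consensus Voting on the Paraboloid

In this section we construct $\Xi$. The limiting model has no founders and no first round, so it cannot simply be run forwards in time. Instead we trace each election backwards and show that the trace ends.

### 4.1 Ballots

Let $\Pi=\{(y,z)\in\mathbb R^{d-1}\times\mathbb R:z\ge|y|^2/2\}$. The *depth* of $(y,z)$ is $\delta=z-|y|^2/2$. For $\xi\in\mathbb R^{d-1}$ and $h>0$, put
$$\varphi_\xi(y,z)=z-\langle\xi,y\rangle+\tfrac12|\xi|^2=\delta+\tfrac12|y-\xi|^2,\qquad \Pi(\xi,h)=\Pi\cap\{\varphi_\xi<h\}.$$

A *ballot* consists of a time $s>0$, a *leader* $w=(y,z)\in\Pi$ of depth $\delta$, and $n-1$ pairs $(\xi_i,\rho_i)$ with $\xi_i\in\mathbb R^{d-1}$ and $0<\rho_i<\delta/2$. The $i$-th pair represents a rival at distance $2\rho_i$ below $w$, whose bisector has slope $\xi_i$. The *caps* of the ballot are the sets $\Pi(\xi_i,h_i)$, where $h_i=\varphi_{\xi_i}(w)-\rho_i$. Its *size* is $\sigma=\max_i\sqrt{h_i}$.

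Since $h_i>\frac12\delta+\frac12|y-\xi_i|^2$, we have $\delta<2\sigma^2$ and $|y-\xi_i|<\sqrt2\sigma$. Consequently,
$$\text{every point of a cap has depth less than }\sigma^2\text{ and horizontal distance less than }3\sigma\text{ from }w.\tag{7}$$

Ballots arrive as a Poisson process with intensity
$$n\,ds\,dw\prod_{i=1}^{n-1}2^d\rho_i^{d-1}\,d\rho_i\,d\xi_i.\tag{8}$$
This measure, and the notions defined below, are preserved by two families of maps:

- *translations*, which add one vector to $y$ and to every $\xi_i$, keeping $s,\delta,\rho_i$ fixed;
- *dilations* $(s,y,z,\xi_i,\rho_i)\mapsto(\lambda^{-q}s,\lambda y,\lambda^2z,\lambda\xi_i,\lambda^2\rho_i)$.

In particular, ballots of size at most $\sigma$ with $y$ in a unit cube arrive at rate $O(\sigma^{q-d+1})$.

A ballot is a *standard plug* for $\Pi(\xi,h)$ if
$$\sigma^2<\delta<h/16\qquad\text{and}\qquad|y-\xi|<\sqrt h/4.$$
By (7), its leader and caps lie in $\{\varphi_\xi\le9h/16\}$. The condition $\sigma^2<\delta$ says that $|y-\xi_i|^2<2\rho_i$ for all $i$, which holds on a set of positive measure. By scaling, standard plugs for $\Pi(\xi,h)$ arrive at rate $c_0h^{q/2}$, where $c_0>0$.

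A ballot is *live* if none of its caps has received a standard plug earlier. A ballot of size $\sigma$ at time $s$ is live with probability at most $e^{-c_0s\sigma^q}$. We compute expected counts by the Mecke formula.

**Lemma 4.1.** *Let $B$ be bounded and $M\ge1$. The expected number of live ballots, over all times, with leader in $B$ and size at least $M$ is $O_B(1/M)$.*

*Proof.* For leaders in $B$, the $\rho_i$ are bounded. So for $m\ge1$, those ballots with size in $[m,2m]$ arrive at rate $O_B(m^{(d-1)(n-1)})$. Integrating $e^{-c_0sm^q}$ over time bounds the expected number of live ones by $O_B(m^{(d-1)(n-1)-q})=O_B(1/m)$. Sum over $m=M,2M,4M,\dots$. ∎

It follows that only finitely many live ballots have their leader in $B$ before any given time.

### 4.2 Every Ballot Has Finitely Many Ancestors

A *parent* of a live ballot $P$ is an earlier live ballot whose leader lies in a cap of $P$. A *chain* is a sequence of ballots in which each is a parent of the preceding one. The *ancestors* of $P$ are the ballots reached by chains from $P$. Call a ballot *small* if $\sigma<1$.

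The argument has two steps. Chains of small ballots cannot travel far sideways. With positive probability, they also have no opportunity to pass to a larger ballot.

**Lemma 4.2.** *There is an $L$ such that, with probability at least $\frac12$, every chain of small ballots that starts in $|y|\le1$ stays in $|y|\le L$.*

*Proof.* Split time into $I_0=(0,1]$ and $I_j=(2^{q(j-1)},2^{qj}]$ for $j\ge1$. For a large integer $M$, put
$$M_j=M+j,\qquad N_j=M_j^{q+1},\qquad L=1+3\sum_{j\ge0}2^{-j}M_jN_j=O(M^{q+2}).$$
For each $j$, consider two bad events.

1. Some small live ballot with $s\in I_j$ and $|y|\le L$ has size greater than $2^{-j}M_j$.
2. There are $N_j$ ballots of size at most $2^{-j}M_j$, with decreasing times in $I_j$, such that the first has $|y|\le L$ and consecutive leaders are within horizontal distance $3\cdot2^{-j}M_j$.

To estimate them, dilate by $2^j$. The first event is impossible for $j=0$. For $j\ge1$ the times now lie in $(2^{-q},1]$. Summing over dyadic sizes bounds its probability by $C(2^jL)^{d-1}e^{-cM_j^q}$.

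In the second event, each successive ballot is chosen from a set of rate $O(M_j^q)$, and the times are ordered. Its probability is at most
$$C(2^jL)^{d-1}\frac{(CM_j^q)^{N_j}}{N_j!}\le C(2^jL)^{d-1}\left(\frac{Ce}{M_j}\right)^{N_j}.$$
For large $M$, the sum of all these bounds is below $\frac12$.

Suppose no bad event occurs, and follow a chain until it first leaves $|y|\le L$. Before that, its ballots in $I_j$ are consecutive and have size at most $2^{-j}M_j$. By (7), each is followed by a horizontal step of at most $3\cdot2^{-j}M_j$. So there are fewer than $N_j$ of them. The total displacement is at most $L-1$, and the chain cannot leave. ∎

**Theorem 4.3.** *Almost surely, every live ballot has finitely many ancestors.*

*Proof.* Call a ballot an *intruder* if $\sigma\ge1$, $\delta<1$ and $|y|\le L+3$. Small ballots are not intruders. Nor are standard plugs, since they have $\sigma^2<\delta$.

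Condition on all ballots that are not intruders. They determine the event of Lemma 4.2, and they determine which potential intruders would be live. Conditionally, the number of live intruders is Poisson. Its mean is almost surely finite, by Lemma 4.1. Hence, with positive probability, the event of Lemma 4.2 holds and there is no live intruder.

On this event, start a chain from a small live ballot with $|y|\le1$. By induction, every ballot in the chain is small and has $|y|\le L$. Indeed, by (7) the next ballot has $\delta<1$ and $|y|\le L+3$. It is not an intruder, so it is small, and Lemma 4.2 then places it in $|y|\le L$. Only finitely many such ballots precede a given time.

Let $\Omega_\lambda$ be the event that all live ballots with $\sigma<\lambda$ and $|y|\le\lambda$ have finitely many ancestors. We have shown that $\Pr[\Omega_1]>0$. These events decrease with $\lambda$, but by dilation they all have the same probability. So their intersection has positive probability.

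That intersection is the event in the theorem, and it is translation invariant. The Poisson process is mixing under translations, because ballots in disjoint horizontal regions are independent. The probability is therefore one. ∎

We may now define, recursively, a ballot to be *elected* if it is live and has no elected parent. Let $\Xi$ be the set of leaders elected by time $1$.

**Corollary 4.4.** *Almost surely, $\Xi$ lies in the interior of $\Pi$, it has finitely many points in each bounded set, and its convex hull contains a ball centred on the $z$-axis.*

*Proof.* Only the last claim needs an argument. Suppose $\Pi(\xi,h)$ receives a standard plug by time $1$. Ballots whose leader and caps all lie in $\Pi(\xi,h)$ arrive at a finite rate, so there is an earliest one. It is live, since a standard plug for one of its caps would be an earlier such ballot. Either it or one of its parents is elected, so $\Xi$ meets $\Pi(\xi,h)$.

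By the Borel–Cantelli lemma, for all large integers $m$, the set $\Xi$ meets each cap $\Pi(\xi,m)$ with $\xi=\pm me_i$ or $\xi=\pm2me_i$. Under $(y,z)\mapsto(y/m,z/m^2)$, the resulting points approach $(\pm e_i,\frac12)$ and $(\pm2e_i,2)$. The hull of these limits contains $(0,1)$ in its interior. ∎

Finally, define
$$J(z)=\int_{\mathbb R^{d-1}}\int_0^{z/2}2^d\rho^{d-1}\,\mathbb I\big[\Xi\cap\Pi(\xi,z+\tfrac12|\xi|^2-\rho)=\emptyset\big]\,d\rho\,d\xi,$$
$$Y=n\int_0^\infty J(z)^{n-1}\,dz,\qquad c_{d,n}=\frac{\mathbb E[Y]}{\alpha}.\tag{9}$$
The indicator equals one when $z$ and $\xi$ are small enough, so $Y>0$ almost surely. We will see that $\mathbb E[Y]<\infty$.

## 5 Exact Asymptotics for Group Size

We first compare the real process with $\Xi$ near a curved boundary point. We then integrate over the boundary, using Theorem 3.5.

### 5.1 The Limit at a Boundary Point

Fix $x$ with $\kappa=\kappa(x)>0$. Constants in this subsection may depend on $x$. Use orthonormal coordinates $(y,z)$ centred at $x$, with $z$ along the inner normal, so that $\partial K$ is $z=\frac12\langle Qy,y\rangle+o(|y|^2)$. For $\ell>0$, put
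$$\Lambda(y,z)=\big(Q^{1/2}y/\ell,\ z/\ell^2\big),\qquad K_\ell=\Lambda K.$$
At time $t$ we use the scale $\ell$ defined by
$$t\,f(x)^n\,\kappa^{(n-2)/2}\,\ell^{\,q}=1.\tag{10}$$
This is the rescaling in Theorem 1.2.

In a real round at time $s$, call the candidate $w$ with the largest $z$-coordinate the leader. Write the rivals, in the order drawn, as
$$b_i=w+2\ell^2\rho_i\,(\ell Q^{1/2}\xi_i,\,-1),\qquad\rho_i>0.$$
The *code* of the round is $(s/t,\Lambda w,(\xi_i,\rho_i)_i)$. Direct computation gives $\Lambda b_i=\Lambda w+2\rho_i(\ell^2Q\xi_i,-1)$, and
$$\Lambda C(w,b_i)=K_\ell\cap\big\{\varphi_{\xi_i}<\varphi_{\xi_i}(\Lambda w)-\rho_i(1+\ell^2\langle Q\xi_i,\xi_i\rangle)\big\},\tag{11}$$
$$dw=\ell^{d+1}\kappa^{-1/2}\,d(\Lambda w),\qquad db_i=\ell^{3d-1}\kappa^{1/2}\,2^d\rho_i^{d-1}\,d\rho_i\,d\xi_i.\tag{12}$$
We call the sets (11) the *real caps* of the code. As $\ell\to0$, the lower boundary of $K_\ell$ converges locally uniformly to that of $\Pi$. This has three consequences.

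**(A)** By convexity, $K_\ell\cap\{\varphi_\xi\le h\}$ eventually lies in any given neighbourhood of the closure of $\Pi(\xi,h)$, uniformly for bounded $\xi$ and $h$.

**(B)** By (10), (12) and bounded convergence, the intensity of the codes converges to (8) in $L^1$ on bounded sets. On such a set, the two Poisson processes can be coupled to agree with probability tending to one.

**(C)** Let $\xi$ be bounded and let $h$ lie in a compact subset of $(0,\infty)$. For small $\ell$, a round whose code is a standard plug for $\Pi(\xi,h)$ plugs $\Lambda^{-1}(K_\ell\cap\{\varphi_\xi<3h/4\})$, by (A) and (11). By (B), a round is of this kind with probability $\gtrsim\ell^q$, uniformly.

We must also exclude distant rivals, for which the paraboloid is a poor approximation.

**Lemma 5.1.** *Let $B$ be bounded and let $M$ be large. Consider admissions, over all times, with winner in $\Lambda^{-1}B$. The expected number in which the winner is not the leader, or $\max_i|\xi_i|>M$, is $O_B(1/M)+o(1)$ as $t\to\infty$.*

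*Proof.* Fix a small $\varepsilon>0$. Suppose first that the winner $w$ is not the leader, or that $\ell\max_i|\xi_i|>\varepsilon$. Then some rival is $b=w+2ru$ with $u$ bounded away from $\nu(x)$. As $b\in K$, the height of $C(w,b)$ is at least $\frac12(h_K(u)-\langle u,w\rangle)$. This is bounded below for large $t$, because $w\to x$ and the normal at $x$ is unique. By Lemma 2.1, such a cap is empty at real time $s$ with probability at most $e^{-cs}$. Rounds with a candidate in $\Lambda^{-1}B$ have rate $O_B(\ell^{d+1})$. So these admissions contribute $o(1)$.

Now suppose that the winner is the leader, that $m\le\max_i|\xi_i|\le2m$ with $m\ge M$, and that $\ell\max_i|\xi_i|\le\varepsilon$. Since $K\subset\{z\ge0\}$, the $\rho_i$ are bounded. In rescaled time, these rounds have rate $O_B(m^{(d-1)(n-1)})$.

View the cap with the longest $\xi_i$ at the scale $\ell'=\ell|\xi_i|\le\varepsilon$. At this scale its slope is a unit vector $\zeta$, the leader is within $O_B(1/m)$ of the origin, and $\rho_i$ becomes $O_B(1/m^2)$. Since $\varphi_\zeta(0)=\frac12$, the cap contains $K_{\ell'}\cap\{\varphi_\zeta<\frac14\}$ when $M$ is large. By (C) with $h=\frac13$, if $\varepsilon$ is small then a round plugs it with probability $\gtrsim(\ell')^q$. This is a rate $\gtrsim m^q$ in rescaled time.

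The expected number of these admissions is thus $O_B(m^{(d-1)(n-1)-q})=O_B(1/m)$. Sum over $m=M,2M,4M,\dots$. ∎

*Proof of Theorem 1.2.* Fix a bounded set $B$ and $\varepsilon>0$. Let $\mathcal A$ consist of the live ballots with $s\le1$ and leader in $B$, together with their ancestors. It is finite by Theorem 4.3.

Choose a bounded set $B'\supset B$ that, with probability at least $1-\varepsilon$, contains the unit neighbourhood of every cap of every ballot in $\mathcal A$. Let $\mathcal P$ be the bounded set of codes with $s\le1$, leader $(y,z)\in B'$, $|\xi_i|\le M$ and $2\rho_i\le z$. By Lemmas 4.1 and 5.1, we can choose $M$ so that both of the following hold with probability at least $1-\varepsilon-o(1)$:

- every live ballot with $s\le1$ and leader in $B'$ lies in $\mathcal P$;
- every member admitted to $\Lambda^{-1}B'$ by time $t$ is the leader of a round with code in $\mathcal P$.

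Enlarge $\mathcal P$ to a bounded set containing all standard plugs, with $s\le1$, for caps of ballots in $\mathcal P$. Couple the two processes on this set using (B). It contains finitely many ballots, and almost surely no leader lies on the boundary of another ballot's cap. So the following hold with probability $1-o(1)$.

1. No rescaled founder lies in $B'$ or in a real cap of a ballot in $\mathcal P$. In particular, only the leader can win a round with code in $\mathcal P$.
2. For two ballots in $\mathcal P$, the leader of one lies in a real cap of the other exactly when it lies in the corresponding cap of $\Pi$. This follows from (11).
3. A ballot in $\mathcal P$ that is not live admits nobody in the real process. This follows from (C), (11) and Lemma 2.1(a).
4. The real caps of each ballot in $\mathcal P$ lie in the unit neighbourhoods of its caps in $\Pi$, by (A).

Suppose all these events occur. Then $\mathcal A\subset\mathcal P$, and every point of $\Lambda G_t\cap B'$ is the leader of a live ballot in $\mathcal P$. Hence the members who veto a ballot of $\mathcal A$ are exactly the admitted leaders of its parents. By induction on time, a ballot of $\mathcal A$ produces an admission if and only if it is elected. Therefore $\Lambda G_t\cap B=\Xi\cap B$ with probability at least $1-2\varepsilon-o(1)$.

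For distinct points $x$ and $x'$, the two bounded sets of codes describe disjoint sets of rounds once $t$ is large. They can thus be coupled to independent ballot processes.

Finally, the $T$-th round occurs at time $(1+o(1))T$. By Lemma 5.1 and (B), the probability of an admission to $\Lambda^{-1}B$ between that time and time $T$ tends to zero. So the result also holds for $G^T$. ∎

### 5.2 The Law of Large Numbers

Write $\mu(x)=f(x)^{n\alpha}\kappa(x)^\beta$. This function is integrable, since $\kappa$ is integrable and $\beta<1$.

**Lemma 5.2.** *If $x\ne x'$ have positive curvature, then $(X_t(x),X_t(x'))$ converges in distribution to $(\mu(x)Y,\mu(x')Y')$, where $Y'$ is an independent copy of $Y$.*

*Proof.* By the preceding proof, we can couple so that, with probability tending to one, $\Lambda G_t$ agrees with $\Xi$ on a ball whose radius tends to infinity. The same holds at $x'$ with an independent copy. Passing to subsequences, we may assume that these agreements and $\mathcal E_t$ eventually hold almost surely. It then suffices to show that $X_t(x)\to\mu(x)Y$. The bounds below may depend on $\Xi$.

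By Corollary 4.4, $\Lambda S_t$ eventually contains a fixed ball centred on the $z$-axis. The image under $\Lambda$ of the segment $\{\lambda x:0\le\lambda\le1\}$ converges locally to the positive $z$-axis. Hence $\gamma(x)=O(\ell^2)$. By Lemma 3.1, all rescaled candidates in (3) lie within $o(1)$ of a bounded part of that axis.

Their bisectors do not cut the fixed ball, so they have bounded slopes. Moreover, $\Lambda S_t$ lies above the bisectors, since it contains points arbitrarily high on the rescaled segment. So the winner is the leader, and all the $\xi_i$ and $\rho_i$ are bounded. By (A), the relevant caps lie in a bounded set, on which $\Lambda G_t$ equals $\Xi$.

Let $z_1$ be the rescaled height of the rival $\lambda x$, so that $\langle x,\nu(x)\rangle\,|d\lambda|=\ell^2dz_1$. Use the second formula in (12) for $w$ and for each remaining rival. By (10), the resulting factor in front of the integral is
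$$f(x)^n\,\ell^2\,(\ell^{3d-1}\kappa^{1/2})^{n-1}=t^{\alpha-1}\mu(x).$$
By (11), the integrand converges boundedly and almost everywhere. In the limit the leader is $(0,z)$ with $z=z_1+2\rho_1$, and the farthest rival is the one with the largest $\rho_i$. By symmetry, the factor $n-1$ in (3) removes the condition that $\rho_1$ be largest. What remains is the integral $Y$ in (9). ∎

*Proof of Theorem 1.1.* Apply Lemma 5.2, Theorem 3.5 and Fatou's lemma with $K$ a ball. This gives $\mathbb E[Y^{5/4}]<\infty$, so $0<c_{d,n}<\infty$.

For general $K$, we claim that
$$\int_{\partial K}gX_t\,dx\ \longrightarrow\ \mathbb E[Y]\int_{\partial K}g\mu\,dx\qquad\text{in }L^1.\tag{13}$$
The set $\{\kappa=0\}$ is negligible by Theorem 3.5. On $\{\kappa>0\}$, replace $X_t$ by $\min(X_t,N)$. By Lemma 5.2 and bounded convergence, the mean of the truncated integral tends to $\int g\,\mathbb E[\min(\mu Y,N)]\,dx$, and its variance tends to zero. By Theorem 3.5, truncation costs $O(N^{-1/4})$ in $L^1$, uniformly in $t$. Letting $N\to\infty$ proves (13).

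Let $a_t(g)$ be the conditional mean, given $S_t$, of $g$ at the winner of the next round, counting zero if nobody wins. On $\mathcal E_t$, the winner is within $O(\max\gamma)$ of the anchor, and $\max\gamma\to0$ almost surely. Also, $\mathcal E_t$ fails with exponentially small probability. Uniform continuity of $g$, Theorem 3.5 and (13) now show that $t^{1-\alpha}a_t(g)$ has the same $L^1$ limit as (13). Integrating over time,
$$T^{-\alpha}\int_0^Ta_t(g)\,dt\ \longrightarrow\ c_{d,n}\int_{\partial K}g\mu\,dx\qquad\text{in }L^1.$$

The difference
$$\sum_{w\in G_T\setminus G_0}g(w)-\int_0^Ta_t(g)\,dt$$
is a martingale with second moment $\int_0^T\mathbb E[a_t(g^2)]\,dt=O(T^\alpha)$. It is therefore negligible after division by $T^\alpha$. This proves the theorem in continuous time.

To pass to discrete time, we may assume by linearity that $g\ge0$. For each $\varepsilon>0$,
$$G_{(1-\varepsilon)T}\subset G^T\subset G_{(1+\varepsilon)T}$$
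outside an event of exponentially small probability. That event contributes nothing in the limit, since $|G^T|\le|G^0|+T$. Letting $\varepsilon\to0$ completes the proof. ∎

## 6 Conclusion

At the scale $T^\alpha$, the size and composition of a consensus group are determined by the curvature of the opinion space and the density of candidates along its boundary. The founders have no effect on the limit, even locally.

Several questions are not settled here. When $\kappa$ vanishes almost everywhere, as for a polytope, Theorem 1.1 gives only $\mathbb E[|G^T|]=o(T^\alpha)$. In particular, it does not address the gap for the square in [14]. The constant $c_{d,n}$ is defined by (9), and we have no closed form for it. It would also be interesting to prove almost sure convergence, and to decide whether the early rounds are forgotten quickly enough for a central limit theorem to hold.
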